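\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\W}{\mathbf W}
\newcommand{\G}{\mathbf G}
\newcommand{\A}{\mathbf A}
\newcommand{\Y}{\mathbf Y}
\newcommand{\HH}{\mathbf H}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cond}{\textup{\textbf{(C)}}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
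\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of the local law for products]{A short proof of the local law for non-Hermitian\\ random matrices and their products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the local law of G\"otze, Naumov and Tikhomirov for a product of $m\ge1$ independent non-Hermitian random matrices, on all scales $n^{-a}$, $0<a<1/2$. The proof uses neither Stieltjes transforms nor Littlewood--Offord theory. It bounds the characteristic polynomial from above by its second moment, and from below by an exact product formula. Four bounded moments suffice, no truncation is needed, and the factor $\log^5n$ in the error improves to $\log^3n$.
\end{abstract}

\maketitle

\section{Introduction and main result}

Fix $m\ge1$, and let $\X^{(q)}=[X^{(q)}_{jk}]_{j,k=1}^n$, $q=1,\dots,m$, be matrices all of whose entries are independent. We study the eigenvalues $\lambda_1,\dots,\lambda_n$ of
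\[
\X:=n^{-m/2}\,\X^{(1)}\cdots\X^{(m)} .
\]
Write $A$ for the Lebesgue measure on $\C$ and put
\[
d\mu^{(m)}(z):=\frac1{\pi m}|z|^{\frac2m-2}\,\mathbf 1[|z|\le1]\,dA(z).
\]
On the macroscopic scale the following is known.

\begin{theorem}[Macroscopic regime]
If the entries are copies of one random variable with mean zero and variance one, then $\frac1n\sum_j\delta_{\lambda_j}$ converges weakly in probability to $\mu^{(m)}$.
\end{theorem}

For $m=1$ this is the circular law. It goes back to Ginibre~\cite{Gin} and Girko~\cite{Gir}, and its final form is due to Tao and Vu~\cite{TV10}; see the survey~\cite{BC}. For products see G\"otze and Tikhomirov~\cite{GT} and O'Rourke and Soshnikov~\cite{OS}.

A \emph{local law} asserts that $\mu^{(m)}$ still describes the spectrum in discs of radius $n^{-a}$, $a<1/2$. For $m=1$ and entries with subexponential tails, such laws were proved by Bourgade, Yau and Yin~\cite{BYY,BYY2,Yin} and, under moment matching, by Tao and Vu~\cite{TV15}. Variance profiles are treated in~\cite{AEK}. Nemish~\cite{Nem} obtained the local law for products away from the origin and the unit circle. G\"otze, Naumov and Tikhomirov~\cite[Theorem~2.3]{GNT} lowered the assumption to $4+\delta$ moments and a truncation, with an error $\log^5n$. All these proofs pass through the Hermitization of $\X-z$ or of a linearization. They need a local law for its Stieltjes transform and a separate bound for the least singular value.

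The aim of this paper is to prove the theorem of~\cite{GNT} directly from the characteristic polynomial
\[
P(z):=\det(z-\X).
\]
The second moment of $P(z)$ is explicit and gives the correct upper bound for $\log|P|$, so the problem is the lower bound. When $m=1$ and $z=0$ the method is classical. The number $|P(0)|^2$ is a product of squared distances from a row to a subspace of codimension $d=n,\dots,1$. Each factor has relative variance $O(1/d)$, and $\sum 1/d$ is only logarithmic. For $z\neq0$ the conditional means of these distances are no longer explicit. We get around this by an identity (Lemma~\ref{lem:product}), which replaces the single product by a \emph{sum} of products with explicit weights. In each product the factors have conditional mean $1+O(1/n)$, and a deterministic integer plays the role of $d$.

This handles all but $O(\log n)$ rows. For those we need invertibility, but only at one point of each small circle, because $\log|P|$ is subharmonic. That has a simple reason. If $\X-z$ is almost singular along a whole circle, then $\X$ has many independent approximate eigenvectors, and one random row is unlikely to be compatible with all of them.

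Several ingredients come from earlier work. The linearization is that of Burda, Janik and Waclaw~\cite{BJW}. Orthogonality of principal minors was used outside the unit disc by Bordenave, Chafa\"i and Garc\'ia-Zelada~\cite{BCG}. The closest work in spirit is that of Han and Song~\cite{HS}, who prove macroscopic laws for general variance profiles by comparing $\log|P|^2$ with $\log\E|P|^2$. Their comparison has accuracy $o(n)$, uses a fourth moment of $P$ and concentration, and excludes entries with atoms. For the row-by-row method at $z=0$, which is due to Girko, see~\cite{NV}. A different exposure argument, for truncated products of singular values, gives the sparse circular law in~\cite{SSS}. Testing invertibility against one row is standard~\cite{RV}, and Lemma~\ref{lem:small} is a quantitative form of an observation of Odlyzko~\cite{Odl}. Counting zeros from an upper bound everywhere and a lower bound at some points is the method of Hager and Sj\"ostrand~\cite{HSj}; see also~\cite{TV15}. We have not seen Lemma~\ref{lem:product} or the argument of Section~\ref{sec:inv} elsewhere. No result of the papers cited above is used in the proof.

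\subsection{Notations}
\begin{enumerate}
\item For vectors $\|\cdot\|$ is the Hilbert norm, for operators it is the operator norm, and for functions it is the supremum norm. The Hilbert--Schmidt norm is $\|\cdot\|_2$, and $s_1(V)\ge s_2(V)\ge\dots$ are the singular values of $V$. The inverse of a singular matrix has norm $\infty$.
\item Positive constants $C,c$ may change from line to line. They depend only on $m$ and on the parameters $K,\tau,Q$ below. We always take $n$ large in terms of these.
\item A bound involving $C$ holds \emph{with overwhelming probability} (w.o.p.) if for every $Q>0$ one can choose $C$ so that it holds with probability at least $1-n^{-Q}$. Polynomially many such bounds, with uniform constants, hold simultaneously w.o.p.
\end{enumerate}

\section{Main result}

\begin{definition}[Conditions \Cond]
The variables $X^{(q)}_{jk}$ are independent, each of them is either real or centred, and for some $K\ge1$ independent of $n$,
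\[
|\E X^{(q)}_{jk}|\le K/n,\qquad \big|\E|X^{(q)}_{jk}|^2-1\big|\le K/n,\qquad \E|X^{(q)}_{jk}|^4\le K .
\]
Their laws may depend on $j,k,q$ and $n$.
\end{definition}

Conditions (C0) of~\cite{GNT} ask for real entries, errors $n^{-1-\delta_0}$ in the first two moments, and bounded moments of order $4+\delta$. Conditions (C1) add the truncation $|X^{(q)}_{jk}|\le Dn^{1/2-\phi}$. Both imply \Cond.

\begin{theorem}[Local regime]\label{th:main}
Assume \Cond, and let $0<\tau<1$ and $Q>0$. With probability at least $1-n^{-Q}$,
\begin{equation}\label{eq:main}
\bigg|\sum_{j=1}^n g(\lambda_j)-n\int g\,d\mu^{(m)}\bigg|\le C\log^2n\,\log(1/r)\,\|\Delta g\|_{L^1}+nr\,\|\nabla g\|
\end{equation}
for all $0<r\le1/n$ and all $g\in C^2_0(\C)$ whose support either lies in $\{|z|\le1-\tau\}$, or lies in $\{|z|\ge1+\tau\}$ and has diameter at most $1$.
\end{theorem}

To obtain the theorem of~\cite{GNT}, fix $a\in(0,1/2)$ and $C_0\geq 1$. Let $f$ be a smooth function, possibly depending on $n$, supported in $\{|z|\le C_0\}$ and with $\|\nabla f\|\le n^{C_0}$. Put $f_{z_0}(z):=n^{2a}f(n^a(z-z_0))$.

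\begin{corollary}\label{cor:main}
Assume \Cond, and let $||z_0|-1|\ge\tau$ and $Q>0$. There is $c=c(m,K,\tau,Q,C_0)$ such that for large $n$, with probability at least $1-n^{-Q}$,
\begin{equation}\label{eq:GNT}
\bigg|\frac1n\sum_{j=1}^nf_{z_0}(\lambda_j)-\int f_{z_0}\,d\mu^{(m)}\bigg|\le\frac{q(n)}{n^{1-2a}}\|\Delta f\|_{L^1}.
\end{equation}
Here $q(n)\le c\log^3n$ if $\|\Delta f\|_{L^1}\ge n^{-C_0}$, in particular if $f$ does not depend on $n$, and $q(n)\le c\log^5n$ if $\|\Delta f\|_{L^1}\ge e^{-\log^3n}$. For the remaining $f$, \eqref{eq:GNT} holds with $q(n)\le c\log^5n$ once $e^{-\log^3n}$ is added to its right side.
\end{corollary}

\begin{proof}
For large $n$, Theorem~\ref{th:main} applies to $g=f_{z_0}$ with $\tau/2$ in place of $\tau$. It bounds the left side of \eqref{eq:GNT} by
\[
C\log^2n\,\log(1/r)\,n^{2a-1}\|\Delta f\|_{L^1}+rn^{3a}\|\nabla f\|.
\]
In the first two cases take $1/r=n^2(1+\|\nabla f\|/\|\Delta f\|_{L^1})$. In the last take $r=e^{-2\log^3n}$.
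\end{proof}

\begin{remark}
The statement in~\cite{GNT} shows no additive term, but its proof discards one of size $n^{-c\log n}$ (the term $R_n(r)$ in \cite[Section~3.1]{GNT}), which is larger than ours. For arbitrarily small $n$-dependent $f$, some such term is necessary. Indeed, take entries $\pm1$ and $|z_0|<1$. Let $\Sigma$ be the finite set of all possible eigenvalues within distance $n^{-a}$ of $z_0$. Let $\psi\geq0$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put
\[
g_\ve(z)=\sum_{\sigma\in\Sigma}\psi\big(\log|z-\sigma|/\log\ve\big).
\]
Then $g_\ve\geq1$ on $\Sigma$, while $\int g_\ve\,d\mu^{(m)}$ and $\|\Delta g_\ve\|_{L^1}=O(|\Sigma|/|\log\ve|)$ tend to $0$ with $\ve$. So for small $\ve$, \eqref{eq:GNT} fails for $f_{z_0}=g_\ve$ whenever $\Sigma$ contains an eigenvalue, as it typically does. By homogeneity it fails also for a multiple of $g_\ve$ so small that $\|f\|,\|\nabla f\|\le1$.
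\end{remark}

We close this section with a comparison. The proof in~\cite{GNT} combines a system of self-consistent equations and its stability, two descent arguments, moment matching, a Stein type moment bound, a smoothing inequality and imported bounds for extreme singular values. None of these appears below. The remark after \cite[Corollary~2.4]{GNT} asks whether one can take $\delta=0$ and lower the power of the logarithm. Corollary~\ref{cor:main} does both, and it keeps the probability $1-n^{-Q}$ without truncation. On the other hand, our method does not give the local law for the singular values, \cite[Theorem~4.1]{GNT}. Like~\cite{GNT}, we do not treat the unit circle.

\section{Proof of Theorem~\ref{th:main}}

\subsection{Centring}
We first remove the means by a change of measure. Let $x$ be a real entry with mean $x_0$, and put $h(x)=\sign(x-x_0)-\E\sign(x-x_0)$. Then $\E h=0$ and $|h|\le2$. Also $\E[xh]=\E|x-x_0|\ge c$, by \Cond{} and H\"older's inequality. Multiply the law of $x$ by $1+\beta h$, where $\beta=-x_0/\E|x-x_0|=O(1/n)$. The new law is centred and satisfies \Cond{} with a larger $K$. Moreover $\E(1+\beta h)^{-1}\le1+C/n^2$. Do this for every real entry, and call the resulting product measure $\Pb'$. There are $mn^2$ entries, so $\int(d\Pb/d\Pb')^2d\Pb'\le C$. By the Cauchy--Schwarz inequality, $\Pb(\Omega)\le C\,\Pb'(\Omega)^{1/2}$ for every event $\Omega$. Since $Q$ is arbitrary, \emph{we assume from now on that all entries are centred}.

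\subsection{Linearization}
Let $N=mn$, and split $\{1,\dots,N\}$ into consecutive blocks $B_1,\dots,B_m$ of size $n$, with $B_{m+1}:=B_1$. Let $\W$ be the $N\times N$ matrix that has $n^{-1/2}\X^{(q)}$ in rows $B_q$ and columns $B_{q+1}$, for $q=1,\dots,m$, and zeros elsewhere. Then
\[
\det(w-\W)=P(w^m).
\]
The matrix $\W^m$ is block diagonal. Its blocks are the $m$ cyclic rearrangements of the product $\X$, and each has characteristic polynomial $P$.

The logarithmic potential of $\mu^{(m)}$ is
\[
U(z):=\int\log|z-\zeta|\,d\mu^{(m)}(\zeta)=
\begin{cases}\frac m2\big(|z|^{2/m}-1\big),&|z|\le1,\\ \log|z|,&|z|\ge1.\end{cases}
\]
It is H\"older continuous with exponent $1/m$. Hence, with
\[
\eta:=n^{-m-1},
\]
the function $nU$ varies by at most $C$ on every disc of radius $4n\eta$.

The following three estimates are proved in Sections~\ref{sec:det} and~\ref{sec:inv}. Their constants do not depend on $z$ or $z_0$.

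\begin{proposition}\label{pr:upper}
For all $z\in\C$ we have $\E|P(z)|^2\le n^Ce^{2nU(z)}$.
\end{proposition}

\begin{proposition}\label{pr:lower}
Let $|z|\le1-\tau$ and $w^m=z$. Then w.o.p.
\[
\log|P(z)|\ge nU(z)-C\log n\,\big(\log n+\log^+\|(\W-w)^{-1}\|\big).
\]
\end{proposition}

\begin{proposition}\label{pr:inv}
Let $|z_0|\le1$, and fix $10n$ equally spaced points on the circle $|z-z_0|=\eta$. Then w.o.p.\ one of these points $z$ satisfies $\|(\W-w)^{-1}\|\le e^{C\log^2n}$ for all $w$ with $w^m=z$.
\end{proposition}

\subsection{The logarithmic potential approach}
By Proposition~\ref{pr:upper} and Markov's inequality, w.o.p.\ $\int_{|z|\le2}|P|^2e^{-2nU}dA\le n^C$. The value $|P(z)|^2$ is at most the mean of $|P|^2$ over the disc of radius $\eta$ about $z$. Hence w.o.p.
\begin{equation}\label{eq:up}
\log|P(z)|\le nU(z)+C\log n\qquad\text{for all }|z|\le1 .
\end{equation}
Next apply Proposition~\ref{pr:inv} at every point of an $\eta$-net of $\{|z|\le1-\tau\}$ of polynomial size. Apply Proposition~\ref{pr:lower}, with $\tau/2$, at all the points so fixed on the circles. We find that w.o.p., for every $z$ with $|z|\le1-\tau$, there is $z_*$ with
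\begin{equation}\label{eq:low}
|z_*-z|\le2\eta,\qquad \log|P(z_*)|\ge nU(z)-C\log^3n .
\end{equation}

The rest of the argument is deterministic. It suffices to prove \eqref{eq:main} for $r\le\eta$, since the case $r=\eta$ implies it for $\eta<r\le1/n$. The mean of $\log|P|$ over the circle of radius $r$ about $z$ is
\[
M(z,r)=\sum_{j=1}^n\log\max(|z-\lambda_j|,r),
\]
which is a convex function of $\log r$. By Green's formula, the mean of $g$ over the circle of radius $r$ about $\lambda$ is
\begin{equation}\label{eq:green}
g_r(\lambda)=\frac1{2\pi}\int\Delta g(z)\log\max(|z-\lambda|,r)\,dA(z),\qquad\text{and}\quad\|g_r-g\|\le r\|\nabla g\|.
\end{equation}

\emph{Inside the disc.} Fix $|z|\le1-\tau$. By \eqref{eq:up}, the superharmonic function
\[
F(\zeta)=nU(z)+C\log n-\log|P(\zeta)|
\]
is nonnegative for $|\zeta-z|\le4n\eta$, and $F(z_*)\le C\log^3n$ by \eqref{eq:low}. The Poisson kernel of the disc $|\zeta-z|<4\eta$ at $z_*$ is at least $1/3$. So the mean of $F$ over the boundary of this disc is at most $3F(z_*)$. Thus
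\[
M(z,4\eta)\ge nU(z)-C\log^3n,\qquad M(z,r)\le nU(z)+C\log n\quad(r\le4n\eta).
\]
For $r\le\eta$, convexity gives
\[
M(z,r)\ge M(z,4\eta)-\frac{\log(4\eta/r)}{\log n}\big(M(z,4n\eta)-M(z,4\eta)\big).
\]
Therefore $|M(z,r)-nU(z)|\le C\log^2n\,\log(1/r)$. If $\supp g\subset\{|z|\le1-\tau\}$, then \eqref{eq:main} follows from \eqref{eq:green} and
\[
\sum_{j=1}^ng_r(\lambda_j)-n\int g\,d\mu^{(m)}=\frac1{2\pi}\int\Delta g(z)\,\big(M(z,r)-nU(z)\big)\,dA(z).
\]

\emph{Outside the disc.} Since $U=0$ on the unit circle, \eqref{eq:up} gives $\sum_j\log^+|\lambda_j|=M(0,1)\le C\log n$. So at most $C\log n$ eigenvalues lie in $\{|z|\ge1+\tau\}$. Suppose that $\supp g$ lies in this set and has diameter at most $1$. Then $\int g\,d\mu^{(m)}=0$, and for $\lambda\in\supp g$ we get from \eqref{eq:green}
\[
|g(\lambda)|\le\log(1/r)\|\Delta g\|_{L^1}+r\|\nabla g\|.
\]
Summing over the eigenvalues in $\supp g$ gives \eqref{eq:main}. \qed

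\section{Bounds for the characteristic polynomial}\label{sec:det}

Throughout this section $z=w^m$ is fixed.

\subsection{The second moment}
Let $\G$ be built like $\W$ from standard complex Gaussian variables, independent of each other and of $\W$. For disjoint sets $S,I\subset\{1,\dots,N\}$, let $\HH(S,I)$ be the matrix whose $k$-th row is
\[
\text{row $k$ of }\W-w\ \text{ if }k\in S,\qquad \text{row $k$ of }\G\ \text{ if }k\in I,\qquad -we_k^{\mathsf T}\ \text{ otherwise}.
\]
Integrating over $\G$ only, put
\[
T(S,I):=\E_{\G}|\det\HH(S,I)|^2 .
\]
We have $\det\HH(\emptyset,J)=(-w)^{N-|J|}\det\G_{JJ}$, where $\G_{JJ}$ is the principal submatrix. This vanishes unless $J$ has the same number $j$ of elements in every block. In that case $\det\G_{JJ}$ is, up to sign, a product of $m$ independent $j\times j$ Gaussian determinants, so
\[
T(\emptyset,J)=\big(j!\,n^{-j}|w|^{2(n-j)}\big)^m .
\]
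The total weight of these $\binom nj^m$ sets is
\begin{equation}\label{eq:tj}
t_j=\bigg(\frac{n!}{(n-j)!\,n^j}\,|w|^{2(n-j)}\bigg)^m=\bigg(\frac{n!}{n^n}\cdot\frac{(n|w|^2)^{n-j}}{(n-j)!}\bigg)^m .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:upper}]
Expand $\det(\W-w)=\sum_J(-w)^{N-|J|}\det\W_{JJ}$ into monomials. Each is a product of distinct independent centred entries, so different monomials are orthogonal. Comparing variances with those of $\G$ gives
\[
\E|P(z)|^2\le(1+K/n)^N\sum_{j=0}^nt_j .
\]
If $|w|\ge1$, the first form in \eqref{eq:tj} gives $t_j\le|w|^{2mn}=e^{2nU(z)}$. If $|w|\le1$, the second form, Stirling's formula and $x^l/l!\le e^x$ give $t_j\le n^Ce^{mn(|w|^2-1)}=n^Ce^{2nU(z)}$.
\end{proof}

\subsection{A product formula}
Fix $Q>0$. Let $L=\lceil C_1\log n\rceil$, with $C_1$ so large that $Ne^{-cL}\le n^{-Q-1}$ for the constant $c$ of Lemma~\ref{lem:ratio}. Let $R$ consist of the last $L$ indices of each block. We expose the rows outside $R$ in increasing order. For $k\notin R$ put
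\[
S_k:=\{l\notin R:\ l\le k\},\qquad S_k^-:=S_k\setminus\{k\}.
\]
For $J\supset R$ and $k\in B_q\setminus R$, write $I=J\setminus S_k$ and define
\begin{equation}\label{eq:rho}
\rho_k(J):=\frac{T(S_k,I)}{T(S_k^-,I)+T(S_k^-,I\cup\{k\})},\qquad d_k(J):=1+|I\cap B_q| .
\end{equation}
We set $\rho_k(J)=1$ if the denominator is zero. By the next lemma, the numerator is then zero too. Note that $d_k(J)$ is deterministic and $L<d_k(J)\le n$.

\begin{lemma}\label{lem:row}
Let $\xi\in\C^n$ be the row of $\X^{(q)}$ that enters row $k$ of $\W$. There are a vector $\alpha$ in the Hilbert space $L^2(\G)$ and a linear map $V:\C^n\to L^2(\G)$, determined by the rows of $\W$ in $S_k^-$, such that
\[
T(S_k,I)=\|\alpha+V\xi\|^2,\qquad T(S_k^-,I)=\|\alpha\|^2,\qquad T(S_k^-,I\cup\{k\})=\|V\|_2^2,
\]
and $\|V\|^2\le\|V\|_2^2/d_k(J)$.
\end{lemma}

\begin{proof}
Let $\alpha=\det\HH(S_k^-,I)$. Let $Vu$ be the determinant of the same matrix with row $k$ replaced by $n^{-1/2}u^{\mathsf T}$, placed in the columns $B_{q+1}$. The three identities follow from linearity in row $k$.

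Put $d=d_k(J)$. Row $k$ and the $d-1$ Gaussian rows indexed by $I\cap B_q$ are now all supported on $B_{q+1}$. As a function of these rows, the determinant is an alternating $d$-linear form $\Phi$ on $\C^n$, which depends on the other rows. Let $u_1,\dots,u_n$ be any orthonormal basis of $\C^n$. The $d-1$ Gaussian rows have independent coordinates of variance $1/n$ in this basis. Expanding them gives
\[
\|Vu_i\|^2=\sum_{D\ni i}c_D,\qquad c_D:=(d-1)!\,n^{-d}\,\E_\G\big|\Phi\big((u_l)_{l\in D}\big)\big|^2,
\]
where $D$ runs over the $d$-element subsets of $\{1,\dots,n\}$. Hence $\|V\|_2^2=d\sum_Dc_D\ge d\|Vu_1\|^2$, and $u_1$ is an arbitrary unit vector.
\end{proof}

\begin{lemma}[Product formula]\label{lem:product}
With $Z(J):=\prod_{k\notin R}\rho_k(J)$,
\[
T(R^c,R)=\sum_{J\supset R}T(\emptyset,J)\,Z(J).
\]
\end{lemma}

\begin{proof}
We show by induction along the chain consisting of $S=\emptyset$ and the sets $S=S_k$ that
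\[
T(S,I)=\sum_{J:\ J\setminus S=I}T(\emptyset,J)\prod_{l\in S}\rho_l(J)\qquad\text{whenever }R\subset I\subset S^c .
\]
This is trivial for $S=\emptyset$. The sets $J$ with $J\setminus S_k=I$ are exactly those for which $J\setminus S_k^-$ is $I$ or $I\cup\{k\}$, and $\rho_k(J)$ has the same value for all of them. So the step from $S_k^-$ to $S_k$ is the definition \eqref{eq:rho}. At the end of the chain, $S=R^c$ and $I=R$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:one}
Let $J\supset R$ satisfy $\sum_{k\notin R}1/d_k(J)\le C_2\log n$. Then there is $C$, depending also on $C_2$, such that $\Pb\big(Z(J)<e^{-C\log^2n}\big)\le n^{-Q}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:row}, Lemma~\ref{lem:ratio} applies to $\rho_k=\rho_k(J)$ conditionally on the earlier rows. Put $b=Q+7$ and $\widetilde\rho_k=\max(\rho_k,n^{-b})$. The probability that $\widetilde\rho_k\ne\rho_k$ for some $k$ is at most $N(e^{-cL}+2n^{5-b})\le n^{-Q}/2$.

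Let $\theta=1/\log n$. For $t\ge n^{-b}$ we have
\[
t^{-\theta}\le1-\theta(t-1)+C(t-1)^2 .
\]
This follows from Taylor's formula if $t\ge1/2$, and from $t^{-\theta}\le e^b$ otherwise. Since $\widetilde\rho_k\ge\rho_k$ and $|\widetilde\rho_k-1|\le|\rho_k-1|$, the conditional expectation of $\widetilde\rho_k^{\,-\theta}$ given the earlier rows is at most $1+C/d_k(J)$. Hence $\E\prod_k\widetilde\rho_k^{\,-\theta}\le n^C$. By Markov's inequality,
\[
\Pb\Big(\prod_k\widetilde\rho_k<e^{-C'\log^2n}\Big)\le n^{C-C'},
\]
and we take $C'$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:lower}]
Let $j=n-\lfloor n|w|^2\rfloor$. Since $|z|\le1-\tau$, we have $j\ge cn$. By \eqref{eq:tj} and Stirling's formula, $t_j\ge n^{-C}e^{2nU(z)}$. Let $\mathcal J$ be the family of sets $J\supset R$ with $j$ elements in every block. Its members have equal weights $T(\emptyset,J)$. Since $\binom{n-L}{j-L}\ge n^{-L}\binom nj$, their total weight is at least $n^{-mL}t_j$.

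Choose $J\in\mathcal J$ uniformly at random. In one block, the $j-L$ elements of $J\setminus R$ cut the $n-j$ indices outside $J$ into $j-L+1$ possibly empty gaps. By symmetry each gap has mean length $(n-j)/(j-L+1)\le C$. Within the block, $k\mapsto d_k(J)$ takes each of its values on one gap and at most one further index. So the mean of $\sum_k1/d_k(J)$ is at most $C\sum_{d\le n}1/d\le C\log n$. Consequently at least half of the sets in $\mathcal J$ satisfy the hypothesis of Lemma~\ref{lem:one}.

By that lemma and Markov's inequality, with probability at least $1-2n^{-Q}$, at least half of those sets have $Z(J)\ge e^{-C\log^2n}$. All terms in Lemma~\ref{lem:product} are nonnegative, so on this event
\begin{equation}\label{eq:Tlow}
T(R^c,R)\ge\tfrac14\,n^{-mL}\,t_j\,e^{-C\log^2n}\ge e^{2nU(z)-C\log^2n}.
\end{equation}

Let $v$ be the volume of the parallelepiped spanned by the rows of $\W-w$ outside $R$. The rows of $\G$ are independent and have mean square norm $1$, so Hadamard's inequality gives $T(R^c,R)\le v^2$. Every row of $\W-w$ is at distance at least $\|(\W-w)^{-1}\|^{-1}$ from the span of the others. Adding the $mL$ rows in $R$ one at a time, we get
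\[
|P(z)|\ge v\,\|(\W-w)^{-1}\|^{-mL}.
\]
Together with \eqref{eq:Tlow} this proves the proposition.
\end{proof}

\section{Invertibility at one point of a circle}\label{sec:inv}

We start with a deterministic fact: approximate eigenvectors with separated eigenvalues are linearly independent.

\begin{lemma}\label{lem:indep}
Let $\X=\A\Y$ and $0<\gamma\le1\le\kappa$. Let $0,z_1,\dots,z_L$ have mutual distances at least $\gamma$, and let $\|\A\|,\|\X\|,|z_i|\le\kappa/2$. Suppose that unit vectors $u_i$ satisfy $\|(\X-z_i)u_i\|\le\ve\le(\gamma/\kappa)^L/(2L^2)$. Then for all $c_1,\dots,c_L\in\C$,
\[
\Big\|\sum_{l}c_l\Y u_l\Big\|\ge\tfrac12(\gamma/\kappa)^L\max_l|c_l| .
\]
\end{lemma}

\begin{proof}
We may assume that $\max_l|c_l|=|c_1|=1$. Let $h(z)=z\prod_{l\ge2}(z-z_l)$. Then $|h(z_1)|\ge\gamma^L$, and $h(z_l)=0$ for $l\ge2$. Changing the $L$ factors one at a time gives $\|(h(\X)-h(z_l))u_l\|\le L\kappa^{L-1}\ve$. Hence
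\[
\Big\|h(\X)\sum_lc_lu_l\Big\|\ge\gamma^L-L^2\kappa^{L-1}\ve\ge\gamma^L/2 .
\]
Finally, $h(\X)=\big(\prod_{l\ge2}(\X-z_l)\big)\A\cdot\Y$, and the factor in front of $\Y$ has norm at most $\kappa^L$.
\end{proof}

Let $\Gamma$ be the circle $z=z_0+\eta e^{it}$, where $|z_0|\le1$. We use Bernstein's inequality: if $\nu$ is a polynomial of degree at most $n$, then $\|d\nu/dt\|\le n\max_\Gamma\|\nu\|$ on $\Gamma$. The vector-valued case follows from the scalar one by duality. In particular,
\begin{equation}\label{eq:bern}
\|\nu\|\ge\tfrac12\max_\Gamma\|\nu\|\quad\text{on some closed arc of $\Gamma$ of angle }1/n .
\end{equation}

\begin{lemma}\label{lem:adj}
W.o.p., $\max_{\Gamma}\|\adj(z-\X)\|\le e^{C\log^2n}\max_{\Gamma}|P|$.
\end{lemma}

\begin{proof}
Fix $Q>0$, and let $L=\lceil C_1\log n\rceil$ with $C_1$ large. Let $\Omega$ be the event that $\|n^{-1/2}\X^{(q)}\|\le n^{Q+1}$ for all $q$. Markov's inequality for the Hilbert--Schmidt norms gives $\Pb(\Omega^c)\le n^{-Q}/2$. Write $\X=\A\Y$ with $\A=n^{-1/2}\X^{(1)}$, and put
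\[
\kappa=2n^{m(Q+1)},\qquad\gamma=\frac{\eta}{4nL},\qquad\ve=n^{-3}(\gamma/\kappa)^L\ge e^{-C\log^2n}.
\]

Fix $k$, and condition on all entries except the $k$-th row $\xi$ of $\X^{(1)}$. Let $\nu(z)$ be the $k$-th column of $\adj(z-\X)$. It consists of the cofactors of row $k$, so it does not depend on $\xi$. It is a nonzero polynomial, since its $k$-th coordinate is monic, and
\[
(z-\X)\nu(z)=P(z)e_k .
\]
Take $L+1$ equally spaced points on the arc \eqref{eq:bern}, including its ends. Their mutual distances are at least $2\gamma$, so at most one has modulus less than $\gamma$. Keep $L$ points $z_1,\dots,z_L$ of modulus at least $\gamma$, and put $u_i=\nu(z_i)/\|\nu(z_i)\|$. Define $\alpha\in\C^L$ and $V:\C^n\to\C^L$ by
\[
\alpha_i=-z_i\,(u_i)_k,\qquad (Vx)_i=n^{-1/2}x^{\mathsf T}\Y u_i .
\]
These do not depend on $\xi$, and $(\alpha+V\xi)_i$ is the $k$-th coordinate of $(\X-z_i)u_i$.

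Consider the event
\[
\Omega_k:=\Omega\cap\Big\{\max_\Gamma|P|\le\frac\ve2\max_\Gamma\|\nu\|\Big\}.
\]
On $\Omega_k$ we have $\|(\X-z_i)u_i\|\le\ve$ for all $i$, and so $\|\alpha+V\xi\|\le\sqrt L\,\ve$. Moreover, Lemma~\ref{lem:indep} applies and gives
\[
s_L(V)=n^{-1/2}\min_{\|c\|=1}\Big\|\sum_lc_l\Y u_l\Big\|\ge\frac{(\gamma/\kappa)^L}{2\sqrt{nL}}\ge2\sqrt{nL}\,\ve .
\]
Thus $\Omega_k$ implies $s_L(V)>0$ and $\|\alpha+V\xi\|\le s_L(V)/(2\sqrt n)$. By Lemma~\ref{lem:small}, $\Pb(\Omega_k)\le e^{-cL}$, which is at most $n^{-Q-1}/2$ if $C_1$ is large. On $\Omega\setminus\bigcup_k\Omega_k$, every column of the adjugate has norm at most $2\ve^{-1}\max_\Gamma|P|$ on $\Gamma$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:inv}]
By \eqref{eq:bern}, one of the $10n$ points $z$ has $|P(z)|\ge\frac12\max_\Gamma|P|>0$. Lemma~\ref{lem:adj} applies to each of the $m$ diagonal blocks of $\W^m$, with the same polynomial $P$. Hence w.o.p.\ $\|(\W^m-z)^{-1}\|\le e^{C\log^2n}$ at this point. It remains to use
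\[
(\W-w)^{-1}=(\W^m-z)^{-1}\sum_{l=0}^{m-1}w^l\,\W^{m-1-l}
\]
and the fact that $\|\W\|\le n^C$ w.o.p.
\end{proof}

\appendix
\section{Inequalities for linear and quadratic forms}

Here $\xi\in\C^n$ has independent centred coordinates satisfying the moment bounds in \Cond. The vector $\alpha$ of a Hilbert space $\mathcal H$ and the linear map $V:\C^n\to\mathcal H$ are deterministic. The constants $c,C$ depend only on $K$.

\begin{lemma}\label{lem:small}
If $s_\ell(V)>0$, then $\Pb\big(\|\alpha+V\xi\|\le s_\ell(V)/(2\sqrt n)\big)\le e^{-c\ell}$.
\end{lemma}

\begin{proof}
For $y\in\C$ we have $\E|\xi_i-y|^2\ge\frac12+|y|^2$ and $\E|\xi_i-y|^4\le8(K+|y|^4)$. So the Paley--Zygmund inequality gives $\Pb(|\xi_i-y|\le1/2)\le e^{-c}$, uniformly in $y$.

Let $v_l=Ve_l$. Choose a set $D$ of $\ell$ indices for which the vectors $v_i$, $i\in D$, span the largest volume. For $i\in D$, let $\Pi_i$ be the orthogonal projection onto the complement of the span of the other $\ell-1$ chosen vectors. By maximality,
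\[
\|\Pi_iv_i\|=\max_l\|\Pi_iv_l\|\ge n^{-1/2}\|\Pi_iV\|_2\ge n^{-1/2}s_\ell(V).
\]
The last step holds because $V-\Pi_iV$ has rank less than $\ell$. Condition on $\xi_l$, $l\notin D$, and put $\alpha'=\alpha+\sum_{l\notin D}\xi_lv_l$. For each $i\in D$,
\[
\|\alpha+V\xi\|\ge\|\Pi_i\alpha'+\xi_i\Pi_iv_i\|\ge\|\Pi_iv_i\|\,|\xi_i-y_i|,
\]
where $y_i\in\C$ is determined by $\alpha'$. So the event in question forces the $\ell$ independent events $|\xi_i-y_i|\le1/2$.
\end{proof}

\begin{lemma}\label{lem:ratio}
Let $1\le d\le n$ and $\|V\|^2\le\|V\|_2^2/d$, with $\alpha$ and $V$ not both zero. Then $\rho:=\|\alpha+V\xi\|^2/(\|\alpha\|^2+\|V\|_2^2)$ satisfies
\[
|\E\rho-1|\le K/n,\qquad\E(\rho-1)^2\le C/d,\qquad\Pb(\rho<n^{-b})\le e^{-cd}+2n^{5-b}\quad(b\ge4).
\]
\end{lemma}

\begin{proof}
We may assume that $V\ne0$ and $\|\alpha\|^2+\|V\|_2^2=1$. With $B=V^*V$,
\[
\rho=\|\alpha\|^2+2\operatorname{Re}\langle\xi,V^*\alpha\rangle+\sum_{i,l}B_{il}\overline\xi_i\xi_l .
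\]
Taking expectations gives the first bound. The linear term has variance at most $C\|V^*\alpha\|^2\le C/d$. Expanding the square shows that the quadratic term has variance at most $C\Tr B^2\le C\|V\|^2\|V\|_2^2\le C/d$. This gives the second bound.

For the third, let $\ell=\lceil d/2\rceil$. Then $n\,s_\ell(V)^2\ge\|V\|_2^2-(\ell-1)\|V\|^2\ge\|V\|_2^2/2$. By Lemma~\ref{lem:small}, $\|V\|_2\le3n\sqrt\rho$ with probability at least $1-e^{-cd}$. By Markov's inequality, $\|\xi\|\le n^{b/2-2}$ with probability at least $1-2n^{5-b}$. When both hold,
\[
1\le\|\alpha\|+\|V\|_2\le\sqrt\rho+(1+\|\xi\|)\|V\|_2\le7n^{b/2-1}\sqrt\rho\le n^{b/2}\sqrt\rho. \qedhere
\]
\end{proof}

\end{document}
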